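# On explosions in scale-free percolation at the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider scale-free percolation on $\mathbb Z^d$ with degree exponent $\tau$. An edge between vertices of weights $w,w'$ costs $L(ww')^\mu$, where the variables $L$ are i.i.d. *Explosion* is the existence of an infinite path of finite cost. If $\mathbb P\{L\le t\}\asymp t^\beta$, explosion is known to occur for $\tau<3-2\mu\beta$ and not to occur for $\tau>3-2\mu\beta$. We settle the critical case, allowing logarithmic corrections to the weight tail. For a pure power law and $\mu>0$, explosion occurs if and only if $\beta<1$. Passage times grow like $\log\log|x|$ when $\beta=1$, and like $(\log|x|)^{1-1/\beta}$ when $\beta>1$. For $\mu=0$ we obtain a criterion valid for every positive $L$, and it differs from that of the approximating branching process.

We also show that, for every $\tau>3$, graph distances in the polylogarithmic regime have the same exponent as in long-range percolation.

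## 1. Introduction

This paper decides whether first-passage percolation on a scale-free spatial graph explodes at the boundary between its known explosive and nonexplosive phases. The graph is scale-free percolation [5], parametrized as in [4]. The vertices of $\mathbb Z^d$ carry i.i.d. weights $W_x\ge1$ with
$$\mathbb P\{W>w\}\asymp w^{1-\tau}(\log w)^\kappa\qquad(w\to\infty),\tag{1.1}$$
where $\tau>2$ and $\kappa\in\mathbb R$. Given the weights, pairs of vertices are joined independently, with probabilities $p_{xy}$ depending only on $x-y$, $W_x$ and $W_y$. Lattice neighbors are always joined. For some $a>1$ and $0<c_1\le1\le c_2$,
$$c_1\le \frac{p_{xy}}{\min\{1,(W_xW_y/|x-y|^d)^a\}}\le c_2.\tag{1.2}$$
Here $|\cdot|$ is the supremum norm, and we write $B(r)=\{x:|x|\le r\}$. The graph is connected and almost surely locally finite. Degrees are comparable to weights, so $\tau$ is the degree exponent.

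Fix $\mu\ge0$. The *cost* of an edge $xy$ is $L_{xy}(W_xW_y)^\mu$, where the $L_{xy}$ are independent copies of a variable $L>0$ with distribution function $F$. Paths are self-avoiding, and $T(x,y)$ is the infimum of the costs of paths from $x$ to $y$. *Explosion* means that some infinite path has finite cost.

When $\mu=0$, the law of $L$ is arbitrary and we set $b=0$. When $\mu>0$, we assume that $F(t)\asymp t^\beta$ as $t\downarrow0$ for some $\beta>0$, and set $b=\mu\beta$.

### Reduction to the critical exponent

There are three cases.

- **Case I: $\tau<3-2b$.** For $\mu>0$, Komjáthy, Lapinskas and Lengler [12] proved that explosion occurs. For $\mu=0$, van der Hofstad and Komjáthy [10] showed that it occurs exactly when $\sum_kF^{-1}(e^{-2^k})<\infty$; see also [14]. This is also the criterion for the branching process whose offspring law is the size-biased degree.

- **Case II: $\tau>3-2b$.** There is no explosion. For $\mu>0$ this is proved in [12], and for $\mu=0$ it follows by counting paths. For $\mu>0$, phases of polylogarithmic, polynomial and linear growth are identified in [13].

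- **Case III: $\tau=3-2b$.** The explosion theorems just quoted exclude equality, and to our knowledge this case has remained open. A typical large vertex now has cheap edges only to vertices of roughly its own weight or less. The doubly exponential ascent used in Case I is therefore unavailable.

Except in Section 6 and in the Distance theorem, we assume Case III. Thus $0\le b<1/2$.

### A necessary condition for explosion

Take a large integer $\rho$ and put $n_j=\rho^{2j}$. Let $Y_j$ be the infimum of the costs of paths from $B(e^{n_j})$ to the complement of $B(e^{\rho n_j})$. We will see that an infinite path crosses all but finitely many of these annuli along disjoint portions. Explosion therefore forces $\sum_jY_j<\infty$.

This is a spatial version of the *min-summability* of Amini, Devroye, Griffiths and Olver [1]. For heavy-tailed Galton–Watson trees, they showed that summability of the smallest cost in each generation is also sufficient for explosion. Their proof is a greedy algorithm which retains many high-degree *options* and takes the cheapest edge to one of them.

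We use that strategy here. Their tail condition fails at the critical exponent, and we replace their single path by a whole set of options, spread over a band of weight scales. The width of this band determines the answer.

### Main results

Let $\varphi(\theta)=\mathbb Ee^{-\theta L}$. For $M>1$, define $\theta(M)$ by $\varphi(\theta(M))=1/M$. This is the Malthusian parameter of a branching process with mean offspring $M$ and lifetime $L$. Put
$$\omega_k=\begin{cases}k,&\mu>0,\\ \log k,&\mu=0,\end{cases}\qquad M_k=k^\kappa\omega_k,\qquad S(n)=\sum_{3\le k\le n}\frac1{\theta(M_k)}.$$
The main range of parameters is
$$\mu>0\text{ and }\kappa>-1,\qquad\text{or}\qquad\mu=0\text{ and }\kappa>0.\tag{1.3}$$

**Explosion theorem.** *Let $\tau=3-2b$, assume (1.3), and let $\rho$ be large enough. Almost surely, the following are equivalent:*

1. *explosion occurs;*
2. $\sum_jY_j<\infty$;
3. $S(\infty)<\infty$.

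The same series gives the order of the passage times.

**Growth theorem.** *Let $\tau=3-2b$ and assume (1.3). If $S(\infty)<\infty$, then the family $(T(0,x))_x$ is tight. Otherwise there are constants $c,C>0$ such that*
$$\mathbb P\{cS(\log|x|)\le T(0,x)\le CS(\log|x|)\}\to1\qquad(|x|\to\infty).$$

The remaining values of $\kappa$ are nonexplosive.

**Theorem 1.1.** *Let $\tau=3-2b$ and suppose that (1.3) fails. Then almost surely there is no explosion. If moreover $\mu=0$, there is $c>0$ such that, almost surely, $T(0,x)\ge c\log|x|$ for all large $|x|$.*

Section 5 evaluates the series in examples. In particular, suppose that $\mu=\kappa=0$, $\tau=3$ and $F(t)\asymp t^\beta$ with $\beta<1$. Then the approximating branching process explodes, but the graph does not. The agreement between the two models in Case I thus ends at the critical exponent.

Our last result concerns the graph distance $D$ beyond that exponent.

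**Distance theorem.** *Let $\tau>3$ and $1<a<2$, and put $\Delta=1/\log_2(2/a)$. Then, in probability,*
$$\frac{\log D(0,x)}{\log\log|x|}\to\Delta\qquad(|x|\to\infty).$$

### Further related work

For Galton–Watson trees with $F(t)\asymp t^\beta$, explosion is decided by an integral test of Sevast'yanov [16]. Graph distances at $\tau=3$ in nonspatial networks, including logarithmic corrections, were studied by Dereich, Mönch and Mörters [6].

Our lower bound for $\mu=0$ decomposes shortcut-free paths at their weight records and counts the pieces by Catalan numbers. We take this technique from Gracar, Lüchtrath and Mörters [8]; see also [7, 11]. The additional ingredient is the kernel (4.3), which captures the factor $\log k$ in $M_k$.

The exponent $\Delta$ is that of long-range percolation, found by Biskup [2, 3]. Whether heavy vertex weights lower it when $\tau>3$ has been studied by Hao and Heydenreich [9] and by Lakis, Lengler, Petrova and Schiller [15]. The best lower bound known to us, from [15], has exponent arbitrarily close to $1/\log_2(2/\min\{a,\tau-2\})$. The Distance theorem closes the gap in the range $3<\tau<a+2$.

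### Organization of the paper

Section 2 collects elementary estimates. Section 3 describes and analyzes the greedy algorithm. Section 4 proves the matching lower bound and completes the proofs of the three results on the critical exponent. Section 5 gives examples, and Section 6 proves the Distance theorem.

## 2. Preliminaries

Constants $c,C>0$ may change from line to line. They depend on the model, but not on the scale.

For $u\ge1$,
$$\mathbb P\{Lu^\mu\le t\}\ge cF(t)u^{-b},\qquad \mathbb Ee^{-\theta Lu^\mu}\le C\varphi(\theta)u^{-b}.\tag{2.1}$$
For $\mu=0$ this is trivial. For $\mu>0$ it holds when $t\le1\le\theta$, because $F(t)\asymp t^\beta$ and $\varphi(\theta)\asymp\theta^{-\beta}$ in that range.

For every $t>0$, at most $3^dt$ nonzero lattice points satisfy $|z|^d\le t$. Hence, for nonincreasing $g\ge0$ and $v>0$,
$$\sum_{z\ne0}g(|z|^d/v)\le3^dv\int_0^\infty g(u)\,du.\tag{2.2}$$

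We will use Chernoff's bound in the following form: a sum of independent indicators with mean $m$ is less than $m/2$ with probability at most $e^{-m/8}$.

The next lemma shows that constant factors in $M_k$ do not matter.

**Lemma 2.1.** *Assume (1.3), and fix $\lambda,r\ge1$ and $\rho\ge2$.*

(i) *There are $k_*$ and $C$ such that $\sum_{k_*\le k\le rn}1/\theta(M_k/\lambda)\le CS(n)$ for all $n\ge3$.*

(ii) *There is $c>0$ such that, for every fixed $j_0\ge1$,*
$$\sum_{j_0\le j\le J}\frac{n_j}{\theta(\lambda M_{n_j})}\ge cS(n_{J+2})-O(1)\qquad(J\to\infty).$$

*Proof.* Both $M_k$ and $\theta$ are increasing. Choose an integer $q>\max\{r,\rho^2\}$ with $M_{qk}\ge\lambda M_k$ for all $k\ge3$.

For $k\ge3q$ we have $\theta(M_k/\lambda)\ge\theta(M_{\lfloor k/q\rfloor})$. This gives (i) with $C=q$.

The terms of $S$ with $qn_j\le k<qn_{j+1}$ sum to at most $q\rho^2n_j/\theta(\lambda M_{n_j})$. Since $qn_{J+1}>n_{J+2}$, this gives (ii). ∎

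## 3. The greedy construction

Assume (1.3) throughout this section. Recall that $\tau-1=2-2b$.

### Sets of options

Say that $x$ has *class* $i$ if $A^i<W_x\le A^{i+1}$. By (1.1), we can fix $A\ge2^d$ so large that class $i$ has probability at least $cA^{(2b-2)i}i^\kappa$ for all large $i$. Put
$$Q_k=A^{2bk}k^\kappa,\qquad w_k=\lfloor\delta\omega_k\rfloor,\qquad I_k=\{k-w_k,\dots,k\},\qquad B_k=B(A^{2k/d}/4).$$
Here $\delta\in(0,1/2)$ is fixed so small that, for large $k$,
$$A^{w_k}\le Q_k^{1/100}.\tag{3.1}$$
Note that $Q_k$ grows at least like a positive power of $k$, and that $k-w_k$ is nondecreasing.

Fix a parity. We use only vertices whose first coordinate has that parity, which will allow us to run two disjoint copies of the construction.

A *set of options of level $k$* consists, for each $i\in I_k$, of exactly
$$N_k(i)=\big\lceil Q_k^{3/4}A^{(1-b)(k-i)}\big\rceil$$
vertices of class $i$ in $B_k$. By (3.1), it has at most $Q_k^{0.8}$ elements when $k$ is large. These numbers are chosen so that every class in the band supplies about the same number of cheap edges.

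Each step will raise the level from $k$ to $k+m_k$, using edges of cost at most $t_k$. The following lemma chooses these parameters. The constant $C_0$ will be fixed in the proof of Claim 3.2.

**Lemma 3.1.** *For every $C_0$ there is $C$ such that, for all large $k$, one can choose $t_k>0$ and an integer $1\le m_k\le w_k$ with*
$$F(t_k)\ge\frac{C_0A^{2m_k}}{M_k},\qquad t_k\le\frac{Cm_k}{\theta(M_k/C)}.$$
*If $\mu>0$, one can also ensure $t_k\le1$.*

*Proof.* Let $C_1=2C_0A^2$ and $\theta=\theta(M_k/C_1)$. Since
$$\frac{C_1}{M_k}=\int_0^\infty\theta e^{-\theta t}F(t)\,dt,$$
some $t>0$ satisfies $F(t)\ge C_1e^{\theta t/2}/(2M_k)$. As $F\le1$, this implies $\theta t\le C\log k$. In particular, $t\le1$ for large $k$ when $\mu>0$, since $\theta$ then grows like a power of $k$.

Take $t_k=t$ and
$$m_k=\min\{w_k,\ 1+\lfloor\theta t/(4\log A)\rfloor\}.$$
Then $A^{2m_k}\le A^2e^{\theta t/2}$, which gives the first inequality. Since $w_k\ge c\log k$, we also have $m_k\ge c\theta t$, which gives the second. ∎

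### The algorithm

Given a large $k_0$, define $k_{n+1}=k_n+m_{k_n}$. For each large $r$, let $\mathcal P_r$ be a partition of $\mathbb Z^d$ into cubes of side $\lfloor A^{r/d}/8\rfloor$.

> **Algorithm CarryOptions.** Looking only at the weights, choose a set $O_0$ of options of level $k_0$. Fail if none exists.
>
> For $n=0,1,2,\dots$, write $k=k_n$ and $k'=k_{n+1}$.
>
> - Let $x\in O_n$ have class $i$. A vertex $y\notin O_0\cup\dots\cup O_n$ of class $j\in I_{k'}$ is a *candidate* for $x$ if $x$ and $y$ lie in the same cube of $\mathcal P_{i+j}$.
> - Call $y$ *reached* if an edge of cost at most $t_k$ joins it to some $x$ for which it is a candidate.
> - If at least $N_{k'}(j)$ vertices of class $j$ are reached for every $j\in I_{k'}$, keep exactly that many of each class to form $O_{n+1}$. Otherwise fail.

A candidate satisfies $|x-y|^d\le W_xW_y$. It also lies in $B_{k'}$, because
$$A^{2k/d}/4+A^{2k'/d}/8\le A^{2k'/d}/4.$$
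Every pair examined at an earlier step has an endpoint in $O_0\cup\dots\cup O_{n-1}$. Hence no pair is examined twice.

**Claim 3.2.** *For a suitable $C_0$, the probability that the algorithm ever fails tends to zero as $k_0\to\infty$.*

*Proof.* Consider the step from $k$ to $k'=k+m$, and write $Q=Q_k$ and $w=w_k$. All classes involved lie in $[k-w,k+w]$.

*The weights.* The expected number of vertices of class $j$ and of the chosen parity in a cube of $\mathcal P_{i+j}$ is at least $cV_{ij}$, where
$$V_{ij}=A^{i-j+2bj}k^\kappa\ge QA^{-3w}\ge Q^{0.97}.$$
There are at most $CQ$ choices of $i\in I_k$, $j\in I_{k'}$ and a cube of $\mathcal P_{i+j}$ meeting $B_k$. By Chernoff's bound, all these counts are at least $cV_{ij}$, except with probability $CQ\exp(-cQ^{0.97})$. This bound is summable in $k$.

Similarly, for $i\in I_{k_0}$, the expected number of usable vertices of class $i$ in $B_{k_0}$ is at least $cQ_{k_0}$. So $O_0$ exists with probability tending to one. From now on, condition on weights for which $O_0$ exists and all the cube counts hold.

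A vertex of class $j\ge k-w$ can have been used only at a level in $[k-w,k]$. At most $C(w+1)Q^{0.8}\le CQ^{0.81}$ such vertices have been used. Each $x\in O_n$ of class $i$ therefore has at least $cV_{ij}$ candidates of class $j$.

*The edges.* By (1.2), (2.1) and Lemma 3.1, such an $x$ reaches each of these candidates with probability at least
$$r_{ij}=cC_0A^{2m}M_k^{-1}A^{-b(i+j)}.$$
For a candidate $y$, let $\sigma_y$ be the sum of these numbers over all $x$ for which $y$ is a candidate. Since $M_kA^{2bk}\ge Q$,
$$\sigma_y\le CC_0\,Q^{0.8}A^{3w}Q^{-1}\le1$$
for large $k$. Thus $y$ is reached with probability at least $1-e^{-\sigma_y}\ge\sigma_y/2$. Given the earlier steps, these events are independent for different $y$.

We have $V_{ij}r_{ij}=cC_0A^{2m}\omega_k^{-1}A^{(1-b)(i-j)}$ and $|I_k|\ge\delta\omega_k$. Summing over the candidates $y$ of class $j$ gives
$$\sum_y\sigma_y\ge c\sum_{i\in I_k}N_k(i)V_{ij}r_{ij}\ge c\delta C_0A^{2m}Q^{3/4}A^{(1-b)(k-j)}.$$
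On the other hand, $Q_{k'}\le CA^{2bm}Q$, so
$$N_{k'}(j)\le CA^{2m}Q^{3/4}A^{(1-b)(k-j)}.$$
The constants $c,C$ in the last two displays do not depend on $C_0$. Fix $C_0$ so large that $\sum_y\sigma_y\ge4N_{k'}(j)$.

By Chernoff's bound, the step fails with probability at most $|I_{k'}|\exp(-Q_{k'}^{3/4}/4)$. This is summable in $k'$, and the claim follows. ∎

### Explosion and the upper bound on passage times

Since $k_{l+1}\le2k_l$ and $M_{2k}\le CM_k$, Lemmas 3.1 and 2.1(i) give
$$\sum_{l\le n}t_{k_l}\le C\sum_{k_0\le k\le2k_n}\frac1{\theta(M_k/C)}\le CS(k_n),\tag{3.2}$$
with $C$ independent of the large starting level $k_0$.

Suppose that $S(\infty)<\infty$ and that the algorithm never fails. The sets $O_n$ are finite and disjoint, and each vertex of $O_{n+1}$ is joined to $O_n$ by an edge of cost at most $t_{k_n}$. König's lemma gives an infinite path, whose cost is finite by (3.2). Letting $k_0\to\infty$ shows that **explosion occurs almost surely**.

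Now let $S(\infty)$ be arbitrary. Run the algorithm around $0$ on the even vertices, and around $x$ on the odd vertices. Stop both runs at the first level $k=k_n$ with $A^{2k/d}\ge2|x|$. For large $|x|$ we have $k\le C\log|x|$.

If neither run has failed, each holds at least $Q_k^{3/4}$ options of class $k$. Options from different runs are within distance $A^{2k/d}$, and no such pair has been examined. Each pair is joined at cost at most $t_k$ with probability at least
$$cA^{-2bk}/M_k=c/(Q_k\omega_k).$$
Since $Q_k^{1/2}/\omega_k\to\infty$, some pair is so joined with probability tending to one.

Put $\xi_x=\max_{y\in x+B_{k_0}}T(x,y)$. These variables are finite and identically distributed. By (3.2) and Lemma 2.1(i),
$$T(0,x)\le\xi_0+\xi_x+CS(\log|x|),\tag{3.3}$$
except on an event whose probability has limit superior, as $|x|\to\infty$, at most twice the failure probability in Claim 3.2. Letting $k_0\to\infty$ proves **both the tightness assertion and the upper bound in the Growth theorem**.

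## 4. The cost of crossing an annulus

This section uses only the upper bounds in (1.1) and (1.2). We assume either (1.3) or $\mu=\kappa=0$. In the latter case we redefine $M_n=1$.

**Proposition 4.1.** *There is $\lambda>1$ such that, for every large enough integer $\rho$, the following hold almost surely for all large integers $n$.*

(i) *No edge joins $B(e^n)$ to the complement of $B(e^{\rho n})$.*

(ii) *Every path from $B(e^n)$ to the complement of $B(e^{\rho n})$ costs more than $n/\theta(\lambda M_n)$.*

Fix a large $n$ and put
$$\theta=\theta(\lambda M_n),\qquad H=e^{(d+4)n},\qquad h_x=W_x^{1-b}.$$
Call $x$ *light* if $h_x\le H$, and *heavy* otherwise. The critical relation $\tau-1=2(1-b)$ gives
$$\mathbb P\{h>v\}\le Cv^{-2}(\log ev)^\kappa\quad(v\ge1),\qquad m_2:=\mathbb E\{h^2;h\le H\}\le Cn^{\kappa+1}.\tag{4.1}$$

### Chains

When $\mu=0$, put $p=c_2/(\lambda M_n)$, and call distinct vertices $x,y$ *close* if $|x-y|^d\le p\,h_xh_y$. When $\mu>0$, no pair is called close. Define
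$$\psi(x,y)=\begin{cases}1,&x,y\text{ close},\\ \mathbf 1\{xy\text{ is an edge}\}\,e^{-\theta\,\mathrm{cost}(xy)},&\text{otherwise}.\end{cases}$$

A *chain* is a sequence $x_0,\dots,x_m$ of distinct light vertices in which no two nonconsecutive terms are close. Its *value* is $\prod_i\psi(x_{i-1},x_i)$.

Every light path of cost $t$ contains a chain with the same endpoints and value at least $e^{-\theta t}$. To find it, repeatedly jump to the last later vertex of the path that is close to the current one, or move to the next vertex if there is none.

Let $Z_x$ be the sum, over all chains starting at $x$, of the value multiplied by $h$ at the final vertex.

**Lemma 4.2.** *If $\lambda$ is large enough, then $\mathbb EZ_x\le Ce^n$ for all large $n$.*

*Proof for $\mu>0$.* For fixed values of $h_x$ and $h_y$, summing over the position of $y$ and using (2.1) and (2.2) gives
$$\sum_y\mathbb E\{\psi(x,y)\mid h_x,h_y\}\le C\varphi(\theta)h_xh_y.\tag{4.2}$$
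Chains with $m$ steps therefore contribute at most $\mathbb E\{h\}(C\varphi(\theta)m_2)^m$. By (4.1), $\varphi(\theta)m_2\le C/\lambda$, so the series is bounded when $\lambda$ is large.

*Proof for $\mu=0$.* Take $\lambda$ large enough that $\Lambda:=\log(1/p)\ge1$. Define the nonincreasing function
$$K(u)=\mathbf 1\{u\le p\}+\frac{p}{\Lambda u}\mathbf 1\{p<u\le1\}+p\min\{1,u^{-a}\},\tag{4.3}$$
and write $K_{xy}=K(|x-y|^d/(h_xh_y))$. Since $c_2\varphi(\theta)=p$, the conditional mean of $\psi(x,y)$ given the weights is at most $K_{xy}$. Also $\int K\le Cp$. By (2.2), for fixed values of the weights,
$$\sum_yK_{xy}\le Cp\,h_xh_y.\tag{4.4}$$

We also have
$$\frac1u\int_{2^{-d-1}u}^\infty K(v)\,dv\le C\Lambda K(u)\qquad(u>p).\tag{4.5}$$
For $u\le2^{d+1}$, this follows from $\int K\le Cp$ and $K(u)\ge cp/(\Lambda u)$. For larger $u$, it follows by integrating $pv^{-a}$.

*Step 1: one intermediate vertex.* Let $x,y$ be light and not close, so that $u=|x-y|^d/(h_xh_y)>p$. We claim that
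$$\sum_{z\ne x,y}\mathbb E\{K_{xz}K_{zy};\ h_z\le\min(h_x,h_y)\mid h_x,h_y\}\le\tfrac18K_{xy}.\tag{4.6}$$
By symmetry, it suffices to treat the vertices $z$ with $|z-y|\ge|x-y|/2$. For these, $K_{zy}\le K(2^{-d}uh_x/h_z)$. By (4.4), their contribution is at most
$$Cp\,h_x\,\mathbb E\{hK(2^{-d}uh_x/h);\ h\le h_x\},$$
where the expectation is over an independent copy $h$.

Split according to $2^{-i-1}h_x<h\le2^{-i}h_x$. Using (4.1), $\kappa\ge0$, and then (4.5), we obtain the bound
$$Cpn^\kappa\sum_{i\ge0}2^iK(2^{i-d}u)\le Cpn^\kappa\Lambda K(u).$$
If $\kappa>0$, then $pn^\kappa\Lambda\le C/\lambda$ for large $n$. If $\kappa=0$, it is at most $C(\log\lambda)/\lambda$. Taking $\lambda$ large proves (4.6).

*Step 2: valleys.* Let $G_m(x,y)$ be the expected total value, given $h_x$ and $h_y$, of the $m$-step chains from $x$ to $y$ whose interior vertices all have $h\le\min(h_x,h_y)$. Then $G_1(x,y)\le K_{xy}$.

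For $m\ge2$, such a chain exists only if $x,y$ are not close. Split it at its first heaviest interior vertex $z$. The two pieces are chains of the same kind, and they are independent given $h_x,h_y,h_z$. Induction and (4.6) give
$$G_m(x,y)\le \gamma_m8^{1-m}K_{xy},\qquad \gamma_1=1,\quad \gamma_m=\sum_{i=1}^{m-1}\gamma_i\gamma_{m-i}.$$
The $\gamma_m$ are Catalan numbers, so $\gamma_m\le4^{m-1}$. Hence $\sum_mG_m(x,y)\le2K_{xy}$.

*Step 3: records.* Order the vertices by weight, breaking ties with independent uniform labels. A vertex of a chain is a *record* if it exceeds all earlier vertices or all later ones. The records $v_0,\dots,v_m$ include both endpoints, and they first increase and then decrease. The piece between two consecutive records is a chain of the kind counted in Step 2.

Sum over these pieces, and then over the positions of the records using (4.4). This leaves the factor $h_{v_0}\prod_{i=1}^m(Cp\,h_{v_i}^2)$, which is symmetric in $v_1,\dots,v_m$. At most $2^m$ of their $m!$ orderings first increase and then decrease. Therefore
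$$\mathbb EZ_x\le\mathbb E\{h\}\sum_{m\ge0}\frac{(Cp\,m_2)^m}{m!}\le C\exp(Cn/\lambda).$$
Taking $\lambda$ large completes the proof. ∎

### Proof of Proposition 4.1

Choose $1<s<\min\{a,\tau-1\}$, so that $\mathbb EW^s<\infty$. Bounding the minimum in (1.2) by $(W_xW_y/|x-y|^d)^s$, we find that the expected number of edges in (i) is at most $Ce^{dn-\rho d(s-1)n}$. For large $\rho$, the Borel–Cantelli lemma proves (i).

For (ii), call a step from a light vertex $v$ to a vertex $y$ an *exit* if $y$ is heavy or $|v-y|>e^{\rho'n}$. Light vertices have $W\le H^2$. By (2.1), (2.2) and (4.1), if $\rho'$ is a large enough constant,
$$\sum_y\mathbb E\{e^{-\theta\,\mathrm{cost}(vy)};\ vy\text{ is an edge and an exit}\mid W_v\}\le Ch_v\mathbb E\{h;h>H\}+CH^{4a}e^{-\rho'd(a-1)n}\le\frac{Ch_ve^n}{H}.$$

Take $\rho\ge\rho'+d+5$. Suppose that a path of cost at most $n/\theta$ starts at $x\in B(e^n)$ and leaves $B(e^{\rho n})$. There are three possibilities.

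- *The vertex $x$ is heavy.* This has probability at most $C/H$.

- *The vertex $x$ is light and the path makes an exit.* Replace the portion before the first exit by a chain. The value of this chain, multiplied by $e^{-\theta\,\mathrm{cost}}$ of the exit, is at least $e^{-n}$. The exit leads to a vertex outside the chain, so Markov's inequality and the preceding display bound the probability by $Ce^{2n}\mathbb EZ_x/H$.

- *The vertex $x$ is light and there is no exit.* The path then has at least $H$ light vertices, each ending a chain from $x$ of value at least $e^{-n}$. Thus $Z_x\ge He^{-n}$, which has probability at most $e^n\mathbb EZ_x/H$.

By Lemma 4.2, the sum of these bounds over $x\in B(e^n)$ is at most $Ce^{(d+3)n}/H=Ce^{-n}$. Another application of Borel–Cantelli proves (ii). ∎

### Completion of the proofs

Let $j$ be large, and consider a path from the origin that leaves $B(e^{\rho n_j})$. By Proposition 4.1(i), its first vertex outside $B(e^{\rho n_{j-1}})$ lies in $B(e^{n_j})$. The portion from that vertex to the first vertex outside $B(e^{\rho n_j})$ costs at least $Y_j$. These portions are edge-disjoint for different $j$.

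Since the graph is connected, explosion yields an infinite path of finite cost starting at the origin. Thus assertion 1 of the Explosion theorem implies assertion 2. Proposition 4.1(ii) gives $Y_j\ge n_j/\theta(\lambda M_{n_j})$ for large $j$, so Lemma 2.1(ii) shows that 2 implies 3. Section 3 showed that 3 implies 1.

Next, let $J$ be the largest index with $\rho n_J<\log|x|$. Then $n_{J+2}\ge\log|x|$. For some almost surely finite $j_0$,
$$T(0,x)\ge\sum_{j_0\le j\le J}\frac{n_j}{\theta(\lambda M_{n_j})}.\tag{4.7}$$
Under (1.3), the right side is at least $cS(\log|x|)-O(1)$ by Lemma 2.1(ii). This completes the Growth theorem.

It remains to prove Theorem 1.1. If $\mu=0$ and $\kappa\le0$, the upper bound in (1.1) holds with $\kappa=0$. Then $M_n=1$, and (4.7) gives $T(0,x)\ge c\log|x|$ for large $|x|$. If $\mu>0$ and $\kappa\le-1$, that upper bound holds with $\kappa$ replaced by $\beta-1$. Then $\theta(\lambda M_n)\asymp n$, and the sum in (4.7) diverges. Neither case allows explosion. ∎

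## 5. Examples and special cases

In (i)–(iii), suppose that $F(t)\asymp t^\beta$, so that $\theta(M)\asymp M^{1/\beta}$ for large $M$.

(i) Let $\mu>0$ and $\kappa>-1$. The series is comparable to $\sum_kk^{-(\kappa+1)/\beta}$. Explosion occurs exactly when $\beta<\kappa+1$. Otherwise, with probability tending to one,
$$T(0,x)\asymp\begin{cases}\log\log|x|,&\beta=\kappa+1,\\ (\log|x|)^{1-(\kappa+1)/\beta},&\beta>\kappa+1.\end{cases}$$
In particular, Pareto weights and exponential $L$ give passage times of order $\log\log|x|$ at the critical penalty $\mu=(3-\tau)/2$.

(ii) Let $\mu=0$ and $\kappa>0$. The series is comparable to $\sum_kk^{-\kappa/\beta}(\log k)^{-1/\beta}$. Explosion occurs exactly when $\beta<\kappa$ or $\beta=\kappa<1$.

(iii) For $\mu=0$ and $\kappa\ge0$, the approximating branching process has offspring $Z$ with $\mathbb P\{Z>z\}\asymp z^{-1}(\log z)^\kappa$. Thus $R(s):=1-\mathbb E(1-s)^Z\asymp s(\log(1/s))^{\kappa+1}$. By Sevast'yanov's test [16], recalled in [1, Section 1], it explodes exactly when
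$$\int_{0+}F^{-1}(s/R(s))\,\frac{ds}{s}<\infty,$$
that is, when $\beta<\kappa+1$. For $\kappa<\beta<\kappa+1$, the tree therefore explodes and the spatial graph does not.

(iv) Let $\mu=0$ and $L\equiv1$, so that $T=D$ and $\theta(M)=\log M$. At $\tau=3$, the graph distance has order $\log|x|/\log\log|x|$ when $\kappa>0$. It is at least of order $\log|x|$ when $\kappa\le0$.

## 6. Distances beyond the critical exponent

We now prove the Distance theorem, so $\tau>3$ and $1<a<2$.

Biskup [3] considers $\mathbb Z^d$ with its lattice edges and independent additional edges of probability $|x-y|^{-s+o(1)}$, where $d<s<2d$. He shows that the diameter of a box of side $R$ is $(\log R)^{1/\log_2(2d/s)+o(1)}$ in probability. Our graph contains such a graph with $s=ad$, which gives the upper bound.

For the lower bound we use a device resembling one in [1]: the size of a large family is measured in generations, by inverting a speed function. We show that a vertex of weight $w$ is worth no more than a corresponding head start.

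We may increase the edge probabilities to $\min\{1,c_2(W_xW_y/|x-y|^d)^a\}$. Let $X_k(w)$ have the law of
$$\Big(\sum_{y:\,D(x,y)\le k}W_y^a\Big)^{1/a}\quad\text{given }W_x=w,$$
and put $\Phi(k,w)=\mathbb EX_k(w)$. The next lemma splits a geodesic at its longest edge, as in [3, 15]. It retains the truncation at one, which lets us work with the $1/a$-th moment of the total mass.

**Lemma 6.1.** *For $x\ne y$ and $k\ge1$,*
$$\mathbb P\{D(x,y)\le k\mid W_x=w,W_y=w'\}\le\sum_{i+j=k-1}\mathbb E\min\Big\{1,c_2\Big(\frac{k^dX_i(w)X_j'(w')}{|x-y|^d}\Big)^a\Big\},\tag{6.1}$$
*where $X'$ is an independent copy of $X$.*

*Proof.* A geodesic of length at most $k$ has an edge $uv$ with $|u-v|\ge|x-y|/k$. Let $i=D(x,u)$ and $j=k-1-i$. The portion from $v$ to $y$ has length at most $j$ and avoids the graph ball $U$ of radius $i$ around $x$.

Fix $i$ and reveal $U$ by breadth-first search, without examining edges between its last generation and the exterior. On the event $y\notin U$, this ball coincides with the ball in the graph with $y$ deleted. Its mass is therefore stochastically dominated by $X_i(w)^a$.

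Given the search, the exterior weights other than $W_y$ are independent. Each is biased by the probability of having no edge to the first $i-1$ generations, which is nonincreasing in the weight. They are thus stochastically smaller than $W$. Consequently the ball of radius $j$ around $y$, in the graph with $U$ deleted, has mass conditionally dominated by $X'_j(w')^a$.

The pairs between this ball and the last generation of $U$ are unexamined. A union bound over those at distance at least $|x-y|/k$, truncated at one, gives the $i$-th term of (6.1). ∎

Summing (6.1) over $y$ with (2.2) gives
$$\sum_{y\ne x}\mathbb P\{D(x,y)\le k\mid W_x=w,W_y=w'\}\le Ck^d\sum_{i+j=k-1}\Phi(i,w)\Phi(j,w').\tag{6.2}$$

Fix $\delta\in(1/\Delta,1)$, so that $2^{1-\delta}<a$. Define the speed function and its inverse by
$$f(k)=\exp(C_*k^\delta),\qquad r(w)=(C_*^{-1}\log w)^{1/\delta}.$$

**Lemma 6.2.** *If $C_*$ is large enough, then $\Phi(k,w)\le f(k+r(w))$ for all integers $k\ge0$ and all $w\ge1$.*

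*Proof.* Choose $\varepsilon\in(0,1)$ with $\mathbb EW^{2+\varepsilon}<\infty$. Then choose $\eta\in(0,\varepsilon]$ with
$$a(1-\eta)\ge\max\{2^{1-\delta},a-\varepsilon\}.$$
We argue by induction on $k$. The case $k=0$ is an equality. Let $k\ge1$ and $z=\log f(k+r(w))$, so that $z\ge C_*k^\delta$.

For $i+j=k-1$, put $u=\log f(i+r(w))$ and $v=\log f(j)$. Then $u^{1/\delta}+v^{1/\delta}\le z^{1/\delta}$. By the induction hypothesis,
$$\log\big(\Phi(i,w)\Phi(j,e^s)\big)\le g(s):=u+(v^{1/\delta}+s^{1/\delta})^\delta.$$
The function $g$ is convex and 1-Lipschitz. Concavity of $t\mapsto t^\delta$ gives
$$g(0)\le2^{1-\delta}z,\qquad g(z)\le u+(2z^{1/\delta}-u^{1/\delta})^\delta\le2z.$$
It follows that
$$\begin{aligned}as+g(s)&\le(2+\varepsilon)s+a(1-\eta)z&&(0\le s\le z),\\ s+g(s)&\le2s+z\le(2+\varepsilon)s+(1-\eta)z&&(s\ge z).\end{aligned}\tag{6.3}$$

Separate the ball into its center, the other vertices of weight at most $e^z$, and the remaining vertices. Apply Jensen's inequality to the second part, and bound the $\ell^a$ norm by the $\ell^1$ norm on the third. Given $W_x=w$, this yields
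$$\Phi(k,w)\le w+\Big(\mathbb E\sum_{\substack{0<D(x,y)\le k\\W_y\le e^z}}W_y^a\Big)^{1/a}+\mathbb E\sum_{\substack{0<D(x,y)\le k\\W_y>e^z}}W_y.$$
By (6.2), (6.3) and $\mathbb EW^{2+\varepsilon}<\infty$,
$$\Phi(k,w)\le w+Ck^{d+1}e^{(1-\eta)z},$$
where $C$ does not depend on $C_*$.

Take $C_*\ge1$. Then $k\le z^{1/\delta}$ and $z^{1/\delta}-(\log w)^{1/\delta}\ge1$. The mean value theorem gives $z-\log w\ge\delta z^{1-1/\delta}$, and hence
$$e^z-w\ge\tfrac\delta2z^{1-1/\delta}e^z.$$
This exceeds $Cz^{(d+1)/\delta}e^{(1-\eta)z}$ for all $z\ge C_*$, provided $C_*$ is large. Thus $\Phi(k,w)\le e^z$, which completes the induction. ∎

Since $f(k+r(w))\le wf(k)$ and $\min\{1,c_2t^a\}\le Ct$, Lemmas 6.1 and 6.2 imply
$$\mathbb P\{D(0,x)\le k\}\le Ck^{d+1}(\mathbb EW)^2f(k)^2|x|^{-d}.$$
The right side tends to zero for $k=\lfloor(d\log|x|/(3C_*))^{1/\delta}\rfloor$. Letting $\delta\downarrow1/\Delta$ proves the Distance theorem. ∎

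## 7. Conclusion

At the critical exponent, explosion is governed by the number of weight scales that a greedy search can use at once. Near weight $e^k$, a polynomial penalty makes cheap edges so sparse that of order $k$ scales contribute, as they would in a tree. Without a penalty, neighborhoods overlap and only of order $\log k$ scales contribute. This accounts for the two forms of $M_k$.

Two questions remain. First, we determine $T(0,x)$ only up to constant factors, and we do not know whether $T(0,x)/S(\log|x|)$ converges when $S(\infty)=\infty$. Second, for $\mu=\kappa=0$ we rule out explosion but prove only a logarithmic lower bound on passage times. Their order in that case may depend on the edge intensity.

## References

[1] O. Amini, L. Devroye, S. Griffiths and N. Olver. On explosions in heavy-tailed branching random walks. *Ann. Probab.* **41** (2013), 1864–1899.

[2] M. Biskup. On the scaling of the chemical distance in long-range percolation models. *Ann. Probab.* **32** (2004), 2938–2977.

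[3] M. Biskup. Graph diameter in long-range percolation. *Random Structures Algorithms* **39** (2011), 210–227.

[4] K. Bringmann, R. Keusch and J. Lengler. Geometric inhomogeneous random graphs. *Theoret. Comput. Sci.* **760** (2019), 35–54.

[5] M. Deijfen, R. van der Hofstad and G. Hooghiemstra. Scale-free percolation. *Ann. Inst. Henri Poincaré Probab. Stat.* **49** (2013), 817–838.

[6] S. Dereich, C. Mönch and P. Mörters. Distances in scale free networks at criticality. *Electron. J. Probab.* **22** (2017).

[7] P. Gracar, A. Grauer and P. Mörters. Chemical distance in geometric random graphs with long edges and scale-free degree distribution. *Comm. Math. Phys.* **395** (2022), 859–906.

[8] P. Gracar, L. Lüchtrath and P. Mörters. Percolation phase transition in weight-dependent random connection models. *Adv. in Appl. Probab.* **53** (2021), 1090–1114.

[9] N. Hao and M. Heydenreich. Graph distances in scale-free percolation: the logarithmic case. *J. Appl. Probab.* **60** (2023).

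[10] R. van der Hofstad and J. Komjáthy. Explosion and distances in scale-free percolation. arXiv:1706.02597.

[11] E. Jacob and P. Mörters. Robustness of scale-free spatial networks. *Ann. Probab.* **45** (2017), 1680–1722.

[12] J. Komjáthy, J. Lapinskas and J. Lengler. Penalising transmission to hubs in scale-free spatial random graphs. *Ann. Inst. Henri Poincaré Probab. Stat.* **57** (2021), 1968–2016.

[13] J. Komjáthy, J. Lapinskas, J. Lengler and U. Schaller. Four universal growth regimes in degree-dependent first passage percolation on spatial random graphs. arXiv:2309.11840.

[14] J. Komjáthy and B. Lodewijks. Explosion in weighted hyperbolic random graphs and geometric inhomogeneous random graphs. *Stochastic Process. Appl.* **130** (2020), 1309–1367.

[15] K. Lakis, J. Lengler, K. Petrova and L. Schiller. Improved bounds for polylogarithmic graph distances in scale-free percolation and related models. In *APPROX/RANDOM 2024*.

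[16] B. A. Sevast'yanov. Regularity of branching processes. *Mat. Zametki* **1** (1967), 53–62; A necessary condition for the regularity of branching processes. *Mat. Zametki* **7** (1970), 389–396.
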